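\documentclass[1p,preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\vis}{\mathrm{vis}}

\begin{document}

\begin{frontmatter}
\title{Inf-sup stability of the minimally stabilized isogeometric Stokes formulation on overlapping patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isogeometric discretization of the Stokes problem on overlapping patches introduced by Wei, Puppi, Antolin and Buffa. The patches are coupled by Nitsche's method, and the pressure on a badly cut element is extrapolated from a good neighbor. The known well-posedness and error estimates rest on an unproved local inf-sup assumption. We show that this assumption fails for every patch surrounded by interfaces, and that the method can be singular on arbitrarily fine meshes if the good neighbors are chosen freely. We then prove inf-sup stability and optimal error estimates, with no inf-sup assumption, when the neighbors are taken in a higher patch. No term is added to the formulation. The result covers Raviart--Thomas, N\'ed\'elec and Taylor--Hood splines of every degree and regularity in two and three dimensions, and it is uniform in the position of the patches. With the one-sided flux it holds for every cut threshold, and also for neighbors chosen deep inside the same patch. With the symmetric flux it holds if all elements bordering an interface from below are stabilized, or if the upper meshes are sufficiently finer than the lower ones.
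\end{abstract}

\begin{keyword}
Stokes problem \sep overlapping patches \sep inf-sup condition \sep minimal stabilization \sep Nitsche's method
\end{keyword}
\end{frontmatter}

\section{Introduction}

Isogeometric analysis \cite{HCB} discretizes a differential equation with the splines that describe its domain. Few domains consist of a single tensor-product patch. A flexible way to build others is to stack several patches in a fixed order and keep what remains visible \cite{ABPW}. The visible parts are coupled by Nitsche's method, and their elements may be cut arbitrarily. The minimal stabilization of \cite{BPV}, related to an idea of \cite{HR}, handles a badly cut element by extrapolating a polynomial from a good neighbor.

Wei, Puppi, Antolin and Buffa \cite{WPAB} extended this construction to the Stokes problem, for the Raviart--Thomas (RT), N\'ed\'elec (N) and Taylor--Hood (TH) spline pairs of \cite{BFS}. Their well-posedness theorem and error estimates are conditional on a local inf-sup inequality on each visible part, which they assume. For a single trimmed patch the inf-sup condition is likewise supported only by numerical tests \cite{Puppi}.

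On fitted meshes, stability is known for TH splines \cite{BS} and for RT splines with weakly imposed tangential conditions \cite{EH}. For unfitted finite elements, Guzm\'an and Olshanskii \cite{GO} proved inf-sup conditions on the union of the uncut simplices, and Badia, Mart\'in and Verdugo \cite{BMV} analyzed aggregated spaces with additional stabilization terms. For unfitted equal-order splines, van Brummelen, Larson, Verhoosel and Verhelst \cite{BLVV} recently proved stability with skeleton and ghost penalties. The closest finite element results are those for overlapping meshes \cite{MLLR,JLL}, which use least-squares terms on the overlap. The formulation of \cite{WPAB} has none of these terms, and its pressure space depends on which neighbors are chosen.

We show that this choice, which \cite{WPAB} largely leaves free, decides stability.
\begin{enumerate}
\item Suppose that each good neighbor lies in a higher patch or deep inside the same patch. Then the method with the one-sided flux is inf-sup stable and optimally convergent, for all three pairs and every cut threshold (Theorems~\ref{thm:infsup} and~\ref{thm:error}). A neighbor in a higher patch always exists, and nothing is assumed about the shape of the visible parts. The same theorems cover the symmetric flux under either of two additional conditions.
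\item The local assumption of \cite{WPAB} fails for every patch surrounded by interfaces (Proposition~\ref{prop:local}).
\item The theorem of \cite{WPAB} is false if its assumption is simply deleted. For every threshold, an admissible choice of neighbors makes the discrete system singular on arbitrarily fine meshes (Proposition~\ref{prop:singular}).
\end{enumerate}

The core of the proof is a triangular structure. We test the pressure of one patch with a velocity that has prescribed divergence on the whole patch, hidden part included. If the neighbors lie in higher patches, this velocity sees no pressure from below, and we can argue by induction from the top. Several ingredients are borrowed. Using a commuting projector on the uncut mesh is the device of divergence-preserving unfitted methods \cite{FNZ,LBV}, and our lifting starts from the fitted argument of \cite{EH}. The one-sided flux appears in \cite{HHL}. The weight used for deep neighbors exploits the exponential decay of $L^2$-projections \cite{DDW}. Sign properties of B-splines were used for the TH pair in \cite{BS}.

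Section~\ref{sec:model} states the model problem, and Section~\ref{sec:iga} describes the patches and spaces. Section~\ref{sec:disc} contains the method and its analysis. The two negative results are in Section~\ref{sec:ex}, and Section~\ref{sec:concl} lists what remains open. Two technical proofs are given in the appendix.

\section{Notation and model problem}\label{sec:model}

We write $\norm{\cdot}_D$ for the $L^2$ norm on a set or surface $D$, and $|D|$ for its measure. Polynomials of total degree $k$ form the space $\mathbb P_k$, and those of degree $k$ in each variable form $\mathbb Q_k$.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain with $\partial\Omega=\overline\Gamma_D\cup\overline\Gamma_N$, where $\Gamma_D$ and $\Gamma_N$ are disjoint, nonempty and relatively open. Given $f\in L^2(\Omega)^d$ and $u_N\in L^2(\Gamma_N)^d$, we consider
\begin{equation}\label{eq:stokes}
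\begin{gathered}
-\Delta u+\nabla p=f,\quad \dive u=0\quad\text{in }\Omega,\\
u=0\quad\text{on }\Gamma_D,\qquad (Du-pI)n=u_N\quad\text{on }\Gamma_N.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:div}
Let $\Sigma\in\{\Gamma_D,\Gamma_N\}$ and $j\in\{0,1\}$. Let $g\in L^2(\Omega)$ if $j=0$, and $g\in H^1_0(\Omega)$ if $j=1$. There is $w$ with $\dive w=g$, $w=0$ on $\Sigma$ and $\norm{w}_{H^{j+1}(\Omega)}\le C\norm{g}_{H^j(\Omega)}$.
\end{lemma}
\begin{proof}
If $g$ has zero mean, Bogovski\u{\i}'s theorem \cite[Section~III.3]{Galdi} gives such a $w$ in $H_0^{j+1}(\Omega)^d$. It remains to treat one $g\in C_c^\infty(\Omega)$ with nonzero mean. Take a small cylinder around a point of $\partial\Omega\setminus\overline\Sigma$ in which $\Omega$ is a subgraph, and set $w=\eta(x')\vartheta(x_d)e_d$. Here $\eta$ is a bump function, and $\vartheta$ is smooth, zero near the bottom of the cylinder and one near the graph. Then $g=\dive w$ is as required.
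\end{proof}

\section{Isogeometric analysis on overlapping multipatch domains}\label{sec:iga}

\subsection{Splines}

Fix $k\ge1$ and $0\le\alpha\le k-1$. For a partition of $(0,1)$, let $S^k_\alpha$ be the space of $C^\alpha$ piecewise polynomials of degree $k$, with the B-spline basis of the open knot vector. On a tensor-product mesh of $\hat\Omega=(0,1)^d$, the parametric pressure space is $\hat Q=S^k_\alpha\otimes\dots\otimes S^k_\alpha$. The $m$th velocity component lies in a tensor product with the following factors:
\[
\begin{array}{l|ccc}
 &\hat V^{\rm RT}&\hat V^{\rm N}&\hat V^{\rm TH}\\ \hline
\text{variable }\xi_m&S^{k+1}_{\alpha+1}&S^{k+1}_{\alpha+1}&S^{k+1}_{\alpha}\\
\text{other variables}&S^{k}_{\alpha}&S^{k+1}_{\alpha}&S^{k+1}_{\alpha}
\end{array}
\]
Thus $\hat V^{\rm RT}\subset\hat V^{\rm N}\subset\hat V^{\rm TH}$ and $\dive\hat V^{\rm RT}=\hat Q$. We put $\bar s=k$ for RT and $\bar s=k+1$ for N and TH.

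\subsection{The union domain}

Let $\Omega_i^*=F_i(\hat\Omega)$, $0\le i\le N$, be patches with $\overline\Omega=\bigcup_i\overline{\Omega_i^*}$. A larger index means a higher patch, and the visible part of patch $i$ is
\[
\Omega_i=\Omega_i^*\setminus\bigcup_{\ell>i}\overline{\Omega_\ell^*}.
\]
For $j<i$, the interface $\Gamma_{ij}\subset\partial\Omega_i^*$ has $\Omega_i$ on one side and $\Omega_j$ on the other, and $n$ is the normal pointing out of $\Omega_i$. More precisely, the visible parts have finite perimeter and $\Gamma_{ij}$ is the intersection of their reduced boundaries. Green's formula therefore holds on each $\Omega_i$, which may be disconnected and have slivers or cusps. We write $\Gamma$ for the union of all interfaces and $\Gamma^i$ for the union of those adjacent to $\Omega_i$.

Each patch has its own tensor-product mesh. Its image under $F_i$ is the premesh $\M_i^*$. For $K\in\M_i^*$ we set $K_\vis=K\cap\Omega_i$, and the active mesh is $\M_i=\{K\in\M_i^*:|K_\vis|>0\}$.

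\begin{assumption}\label{ass:maps}
Each $F_i$ is bi-Lipschitz, has $J_i=\det DF_i>0$, and is smooth on the closure of every cell of a fixed coarse tensor-product mesh. It is of class $C^{\max\{\alpha,1\}}$ for TH and $C^{\alpha+1}$ for RT and N.
\end{assumption}

\begin{assumption}\label{ass:mesh}
The mesh of patch $i$ refines its coarse mesh, and its knot spans lie in $[h_i/C_q,h_i]$. Moreover $h:=\max_ih_i\le C_c\min_ih_i$.
\end{assumption}

\begin{assumption}\label{ass:dir}
The set $\overline\Gamma_D$ is a union of full faces of patches, called Dirichlet faces. Each Dirichlet face of patch $i$ has distance at least $d_0>0$ from the higher patches. For RT, no patch has two adjacent Dirichlet faces.
\end{assumption}

These assumptions are in force throughout. They are close to those of \cite{WPAB}, since shape-regular tensor-product meshes are quasi-uniform and Dirichlet faces are required there to be fully visible. We ask for one more derivative of $F_i$ for RT and N, because the Piola transform consumes it, and also for TH when $\alpha=0$. The restriction for RT cannot be dropped. The divergence of a velocity vanishing on two adjacent faces is zero on their intersection, which gives spurious pressures already for $N=0$; see \cite{BFS}.

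We use two kinds of generic positive constants.
\begin{itemize}
\item $C_\circ$ and $c_\circ$ may depend on $d$, $k$, $N$, $C_q$ and the threshold $\theta$ of Section~\ref{sec:stab}. They depend on the patches only through the number of coarse cells and bounds for the derivatives of $F_i^{\pm1}$.
\item $C$, $c$ and $h_0$ may also depend on $\Omega$, $\Gamma_D$, $d_0$, $C_c$ and the search radius $\Lambda$ of Section~\ref{sec:stab}.
\end{itemize}
No constant depends on the mesh sizes or on how the patches cut each other.

\subsection{Local approximation spaces}

Define
\[
\mathcal P_i\hat v=(J_i^{-1}DF_i\,\hat v)\circ F_i^{-1},\qquad \mathcal D_i\hat q=(J_i^{-1}\hat q)\circ F_i^{-1},
\]
so that $\dive\mathcal P_i\hat v=\mathcal D_i\dive\hat v$. The spaces $V_i^*$ and $Q_i^*$ on $\Omega_i^*$ are the images of the parametric spaces under $\mathcal P_i$ and $\mathcal D_i$ for RT and N, and under composition with $F_i^{-1}$ for TH. If $q\in Q_i^*$ has parametric representative $\hat q$, then for measurable $E\subset\Omega_i^*$
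\begin{equation}\label{eq:pair}
\int_E q\,\mathcal D_i\hat r=\int_{F_i^{-1}(E)}\mu_i\,\hat q\,\hat r .
\end{equation}
Here $\mu_i=1$ for TH and $\mu_i=J_i^{-1}$ otherwise. In both cases $\mu_i$ is Lipschitz and $\mu_i\ge c_\circ$.

Let $K=F_i(\hat K)\in\M_i^*$. For every $\ell$ and every $w\in H^1(K)$,
\begin{equation}\label{eq:trace}
\norm{w}^2_{\partial\Omega_\ell^*\cap\overline K}\le C_\circ\big(h_i^{-1}\norm{w}_K^2+h_i\norm{Dw}_K^2\big).
\end{equation}
To see this, extend $w$ to $\R^d$ boundedly in the $h_i$-scaled $H^1$ norm and use the multiplicative trace inequality on $\Omega_\ell^*$. In particular $|\Gamma\cap\overline K|\le C_\circ h_i^{d-1}$.

Next, if $|K_\vis|\ge\theta|K|$ and $\hat w\in\mathbb Q_{k+1}$, then
\begin{equation}\label{eq:remez}
h_i^{d/2}\norm{\hat w}_{L^\infty(\hat K)}\le C_\circ\norm{\hat w}_{F_i^{-1}(K_\vis)} .
\end{equation}
This follows by scaling and compactness, because a nonzero polynomial vanishes only on a null set. Finally, the coefficients of a spline $\hat w$ for the B-splines that do not vanish on $\hat K$ are bounded by $C_\circ\norm{\hat w}_{L^\infty(\hat K)}$.

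\section{Isogeometric discretization on overlapping multipatch domains}\label{sec:disc}

\subsection{Nitsche's method}

Let $V_h=\bigoplus_iV_i^*|_{\Omega_i}$ and $Q_h=\bigoplus_iQ_i^*|_{\Omega_i}$, and let $V_h^0$ be the subspace of $V_h$ vanishing on $\Gamma_D$. We regard a tuple $v=(v_0,\dots,v_N)$ as a function on $\Omega$ and differentiate it patch by patch. On $\Gamma_{ij}$, $j<i$, set
\[
[v]=v_i-v_j,\qquad\langle v\rangle_t=t\,v_i+(1-t)\,v_j,\qquad t\in[0,1].
\]
The flux is one-sided for $t=1$ and symmetric for $t=\frac12$. We use
\begin{gather*}
\norm{v}_{1,h}^2=\norm{Dv}_\Omega^2+h^{-1}\norm{[v]}_\Gamma^2,\qquad
\norm{q}_{0,h}^2=\norm{q}_\Omega^2+h\norm{[q]}_\Gamma^2,\\
b(v,q)=-\int_\Omega q\dive v+\int_\Gamma\langle q\rangle_t\,[v]\cdot n,\qquad
\mathcal F(v)=\int_\Omega f\cdot v+\int_{\Gamma_N}u_N\cdot v .
\end{gather*}

\begin{lemma}\label{lem:poincare}
For $v\in V_h^0$ we have $\norm{v}_\Omega\le C\norm{v}_{1,h}$.
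\end{lemma}
\begin{proof}
Lemma~\ref{lem:div}, applied row by row, gives a matrix field $\tau$ with $\dive\tau=v$, $\tau=0$ on $\Gamma_N$ and $\norm{\tau}_{H^1(\Omega)}\le C\norm{v}_\Omega$. Then
\[
\norm{v}_\Omega^2=-\int_\Omega Dv:\tau+\int_\Gamma[v]\cdot\tau n\le C\norm{v}_{1,h}\norm{\tau}_{H^1(\Omega)},
\]
by the trace inequality on each $\Omega_i^*$.
\end{proof}

\subsection{Stabilization procedure}\label{sec:stab}

Fix $\theta\in(0,1]$ and $\Lambda\ge2$. Split $\M_i$ into good elements $\M_i^g$ and bad elements $\M_i^b$ in such a way that
\begin{itemize}
\item every good element satisfies $|K_\vis|\ge\theta|K|$;
\item the closure of every bad element meets the closure of a higher patch.
\end{itemize}
The rule of \cite{WPAB}, where $K$ is bad exactly when $|K_\vis|<\theta|K|$, is of this form. Each $K\in\M_i^b$ is assigned a \emph{good neighbor} $K'\in\M_\ell^g$ with $\ell\ge i$ and $\dist(K,K')\le\Lambda h_i$. For good $K$ we set $K'=K$.

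For $q\in Q_h$ define $R^pq$ element by element. On a good element it equals $q$. On a bad element $K$ it is the polynomial obtained by projecting $q|_{K'}$ onto $\mathbb Q_k$ in $L^2(K')$. Define $R^v$ on $V_h$ in the same way, projecting onto a space $\mathbb V$ with $\mathbb P_{\bar s}^d\subset\mathbb V\subset\mathbb Q_{k+1}^d$. (In \cite{WPAB}, $\mathbb V$ is the polynomial RT space for RT, and $\mathbb Q_{k+1}^d$ otherwise.)

The stabilized pressure space is $\overline Q_h=R^pQ_h$. For $q\in\overline Q_h$, we write $q_K$ for the smooth function on all of $\overline K$ that represents $q$ on $K_\vis$, and similarly $(R^vv)_K$.

The method of \cite{WPAB} is: find $(u_h,p_h)\in V_h^0\times\overline Q_h$ such that
\begin{equation}\label{eq:method}
\overline a_h(u_h,v)+b(v,p_h)=\mathcal F(v),\qquad b(u_h,q)=0
\end{equation}
for all $(v,q)\in V_h^0\times\overline Q_h$, where
\begin{align*}
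\overline a_h(w,v)=\int_\Omega Dw:Dv&-\int_\Gamma\big(\langle DR^vw\rangle_tn\cdot[v]+\langle DR^vv\rangle_tn\cdot[w]\big)\\
&+\gamma\int_\Gamma\mathsf h^{-1}[w]\cdot[v].
\end{align*}
Here $\gamma>0$, and $\mathsf h$ is the local element diameter on either side, which is comparable to $h$.

\begin{definition}
Let $K\in\M_i^b$. Its neighbor $K'$ is \emph{upward} if it belongs to a patch $\ell>i$. It is \emph{$L$-deep} if it belongs to patch $i$ and has distance at least $Lh_i$ from every element of $\M_i^b$.
\end{definition}

\begin{lemma}
If $\Lambda\ge C_\circ C_c$, every bad element has an upward good neighbor.
\end{lemma}
\begin{proof}
A bad element touches an element $K_1$ of a higher premesh. If $K_1$ is not good, it is bad or inactive, so it touches an element of a still higher premesh. All elements of the top patch are good. Hence we reach a good element after at most $N$ steps, each of length at most $C_\circ h$.
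\end{proof}

The neighbor search of \cite[Algorithm~1]{WPAB} runs through the patches $i,\dots,N$ and accepts any good element within the search radius. To obtain upward neighbors, start it at $i+1$.

Deep neighbors are compatible with the unmodified search. If $\Omega_i$ satisfies an interior cone condition and $h$ is small, then $L$-deep neighbors exist with $\Lambda$ proportional to $L$. The requirement $L\ge C_*\log\Lambda$ of Theorem~\ref{thm:infsup} is then met for large $L$.

\begin{lemma}\label{lem:R}
For every active element $K$, every $q\in\overline Q_h$ and every $v\in V_h$,
\[
h^{d/2}\norm{q_K}_{L^\infty(K)}\le C\norm{q}_{K'_\vis},\qquad
h^{d/2}\norm{D(R^vv)_K}_{L^\infty(K)}\le C\norm{v}_{H^1(K'_\vis)}.
\]
If $K$ and $K'$ both belong to patch $i$, the first bound holds with $h_i$ and $C_\circ\Lambda^{dk}$ in place of $h$ and $C$.
\end{lemma}
\begin{proof}
For good $K$, apply \eqref{eq:remez} to the parametric representatives and their derivatives. Now let $K$ be bad. The projection is a contraction in $L^2(K')$ and reproduces constants. By the inverse and Poincar\'e inequalities, the gradient of the projected velocity is therefore bounded in $L^2(K')$ by $C\norm{Dv}_{K'}$. The element $K'\in\M_\ell^g$ contains a ball of radius $c_\circ h_\ell$. The maximum of a polynomial of total degree $j$ grows by at most a constant times $\varrho^j$ when the ball is enlarged by a factor $\varrho\ge1$. Combining these facts with the bounds on the good element $K'$ proves the claim.
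\end{proof}

For $q\in\overline Q_h$ put
\[
X_i^2=\sum_{K\in\M_i^g}\norm{q}_{K_\vis}^2,\qquad X_{>i}^2=\sum_{\ell>i}X_\ell^2,\qquad X^2=\sum_{i=0}^NX_i^2 .
\]
Each good element serves at most $C$ bad elements, and at most $C_\circ\Lambda^d$ of its own patch. Since neighbors never lie in a lower patch, Lemma~\ref{lem:R} and \eqref{eq:trace} give
\begin{gather}
X\le\norm{q}_{0,h}\le CX,\qquad |b(w,q)|\le C\norm{w}_{1,h}X,\label{eq:equiv}\\
\norm{q}_{\Omega_\ell}+h^{1/2}\norm{q_\ell}_{\Gamma^\ell}\le CX_{>i}\qquad(\ell>i),\label{eq:upper}
\end{gather}
for every patchwise $H^1$ field $w$. The bound \eqref{eq:upper} also holds for the values and traces of $q$ on those bad elements of patch $i$ whose neighbors are upward.

\subsection{Interpolation and approximation properties}

We use three standard facts about the uncut patches \cite{BBCHS,BRSV,BBSV}.

\begin{enumerate}
\item[(I1)] There is a linear quasi-interpolant $\Pi_i$ into $V_i^*$ that enlarges supports by at most $C_\circ h_i$ and satisfies
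\[
h_i^{-1}\norm{w-\Pi_iw}_{\Omega_i^*}+\norm{\Pi_iw}_{H^1(\Omega_i^*)}\le C_\circ\norm{w}_{H^1(\Omega_i^*)}.
\]

\item[(I2)] Let $1\le s\le\bar s$ and $1\le s'\le k+1$. Let $u\in H^{s+1}(\Omega)^d$ vanish on $\Gamma_D$, and let $p\in H^{s'}(\Omega)$. There are $u^I\in V_h^0$ and $\tilde p\in Q_h$ such that, summing over all elements of all premeshes,
\begin{align*}
\sum_K\sum_{j\le2}h^{2j}|u-u^I|^2_{H^j(K)}&\le Ch^{2s+2}\norm{u}^2_{H^{s+1}(\Omega)},\\
\sum_K\sum_{j\le1}h^{2j}|p-\tilde p|^2_{H^j(K)}&\le Ch^{2s'}\norm{p}^2_{H^{s'}(\Omega)}.
\end{align*}

\item[(I3)] On the parametric mesh of patch $i$ there are a projector $\hat P$ onto $\hat Q$ and an operator $\hat\Pi:H_0^1(\hat\Omega)^d\to\hat V^{\rm RT}$ such that $\hat\Pi\hat w$ has zero normal trace, $\dive\hat\Pi\hat w=\hat P\dive\hat w$, and
\begin{gather*}
h_i^{-1}\norm{\hat w-\hat\Pi\hat w}_{\hat\Omega}+\norm{\hat\Pi\hat w}_{H^1(\hat\Omega)}\le C_\circ\norm{\hat w}_{H^1(\hat\Omega)},\\
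\norm{g-\hat Pg}_{\hat\Omega}\le C_\circ h_i\norm{g}_{H^1(\hat\Omega)}.
\end{gather*}
\end{enumerate}
The operators in (I3) are tensor products of a local projector $\pi$ onto $S^{k+1}_{\alpha+1}$ that interpolates at $0$ and $1$, and of $g\mapsto(\pi\int_0^\xi g)'$.

\begin{lemma}\label{lem:approx}
For any choice of good neighbors, $u^I$ and $p^I=R^p\tilde p\in\overline Q_h$ satisfy
\begin{align*}
\norm{u-u^I}_{1,h}+h^{1/2}\norm{\langle Du-DR^vu^I\rangle_t}_\Gamma&\le Ch^s\norm{u}_{H^{s+1}(\Omega)},\\
\norm{p-p^I}_{0,h}+h^{1/2}\norm{\langle p-p^I\rangle_t}_\Gamma&\le Ch^{s'}\norm{p}_{H^{s'}(\Omega)}.
\end{align*}
\end{lemma}
\begin{proof}
By \eqref{eq:trace}, it suffices to show that the bounds of (I2), summed over active elements, remain true for $(R^vu^I)_K$ and $p^I_K$. Only bad elements need attention.

Extend $p$ to $H^{s'}(\R^d)$, and let $\pi_K\in\mathbb P_{s'-1}$ be its Bramble--Hilbert polynomial on a ball of radius $Ch$ containing $K\cup K'$. The projection reproduces $\pi_K$. So the polynomial $p^I_K-\pi_K$ satisfies
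\[
h^j|p^I_K-\pi_K|_{H^j(K)}\le C\norm{\tilde p-\pi_K}_{K'}\le C\norm{\tilde p-p}_{K'}+C\norm{p-\pi_K}_{K'}.
\]
The balls have bounded overlap, and summation gives the claim. The velocity is treated in the same way, with a polynomial in $\mathbb P_s^d\subset\mathbb V$.
\end{proof}

\subsection{Well-posedness of the stabilized formulation}

For $q\in\overline Q_h$ let
\[
Z=Z(q)=\sup_{0\ne v\in V_h^0}\frac{b(v,q)}{\norm{v}_{1,h}}.
\]

\begin{theorem}\label{thm:infsup}
Let $\theta\in(0,1]$, and consider any of the pairs RT, N, TH. There are constants $C_*,\kappa>0$, independent of $\Lambda$ and $C_c$, with the following property. Suppose that one of these conditions holds:
\begin{enumerate}
\item[(i)] $t=1$, and each neighbor is upward or $L$-deep, where $L=C_*\log\Lambda$;
\item[(ii)] $t\in[0,1]$, all neighbors are upward, and no good element of a patch $i$ borders an interface $\Gamma_{\ell i}$, $\ell>i$, on a set of positive measure;
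\item[(iii)] $t\in[0,1]$, all neighbors are upward, and $h_\ell\le\kappa h_i$ whenever $\ell>i$ and $\overline{\Omega_\ell^*}\cap\overline{\Omega_i^*}\ne\emptyset$.
\end{enumerate}
Then there are $\beta,h_0>0$, independent of the mesh sizes and of how the patches cut each other, such that for $h\le h_0$
\[
Z(q)\ge\beta\norm{q}_{0,h}\qquad\text{for all }q\in\overline Q_h .
\]
\end{theorem}

The last requirement in (ii) holds for $\theta=1$, unless an interface runs along a face of an uncut element. It can always be enforced by declaring the elements concerned bad.

The proof uses three lemmas. The first controls smooth moments of the pressure.

\begin{lemma}\label{lem:coarse}
For $q\in\overline Q_h$ and $\phi\in H_0^1(\Omega)$,
\[
\Big|\int_\Omega q\phi\Big|\le C(Z+hX)\norm{\phi}_{H^1(\Omega)}.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:div} gives $w\in H^2(\Omega)^d$ with $\dive w=\phi$ and $w=0$ on $\Gamma_D$. Since $w$ has no jumps, $-\int_\Omega q\phi=b(w^I,q)+b(w-w^I,q)$. Now use \eqref{eq:equiv} and Lemma~\ref{lem:approx} with $s=1$.
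\end{proof}

The second lemma finds a spline that detects the pressure on the good elements of one patch. This is where the choice of neighbors enters.

\begin{lemma}\label{lem:r}
There is $C_*>0$, independent of $\Lambda$ and $C_c$, such that the following holds if each neighbor is upward or $L$-deep with $L=C_*\log\Lambda$. For every $q\in\overline Q_h$ and every $i$, there is $r=\mathcal D_i\hat r$ with $\hat r\in\hat Q$ and
\[
\int_{\Omega_i}q\,r\ge c_\circ X_i^2-CX_iX_{>i},\qquad\norm{r}_{\Omega_i^*}\le CX_i .
\]
If all neighbors are upward, one can achieve $\norm{r}_{\Omega_i^*}\le C_\circ X_i$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ index the B-splines $B_a$ of $\hat Q$ that are nonzero on some good element of patch $i$. On the good elements, $q$ has the parametric representative $\hat q=\sum_{a\in\mathcal A}c_aB_a$. By \eqref{eq:remez},
\[
h_i^d\sum_{a\in\mathcal A}c_a^2\le C_\circ X_i^2 .
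\]
Let $\rho$ be the distance from the union of the elements of $\M_i^b$. For $0<\epsilon\le1$ define
\[
\omega=\exp\big(\epsilon\min\{\rho/h_i,L\}\big).
\]
If all neighbors are upward, take $L=0$ here, so that $\omega=1$. Let $\omega_a$ be a value of $\omega$ on $F_i(\operatorname{supp}B_a)$ and $\omega_K$ a value on $K$. Set
\[
\hat r=\sum_{a\in\mathcal A}\omega_ac_aB_a,\qquad W^2=\sum_{K\in\M_i^g}\omega_K\norm{q}^2_{K_\vis}\ge X_i^2 .
\]
Then $\norm{r}_{\Omega_i^*}\le C_\circ e^{\epsilon L}X_i$.

\emph{Good elements.} If $B_a$ is nonzero on $\hat K$, then $|\omega_a-\omega_K|\le C_\circ\epsilon\,\omega_K$. On a good element, therefore,
\[
|\hat r-\omega_K\hat q|\le C_\circ\epsilon\,\omega_Kh_i^{-d/2}\norm{q}_{K_\vis}.
\]
By \eqref{eq:pair}, $\int_{K_\vis}qr\ge(c_\circ-C_\circ\epsilon)\,\omega_K\norm{q}^2_{K_\vis}$. We fix $\epsilon$, independently of $L$, so that the good elements contribute at least $c_\circ W^2$ in total.

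\emph{Bad elements.} If $B_a$ is nonzero on a bad element, then $\omega_a\le C_\circ$. So the norm of $r$ on the union of the bad elements is at most $C_\circ X_i$. By the statement following \eqref{eq:upper}, the elements with upward neighbors contribute at most $CX_iX_{>i}$ in absolute value.

A deep neighbor has $\omega_{K'}=e^{\epsilon L}$. By Lemma~\ref{lem:R}, the squared norm of $q$ on the elements with deep neighbors is at most $C_\circ\Lambda^{2dk+d}e^{-\epsilon L}W^2$. These elements thus contribute at most
\[
C_\circ\Lambda^{(2dk+d-\epsilon C_*)/2}\,W^2
\]
in absolute value. Since $\Lambda\ge2$, this is at most half the lower bound for the good elements once $C_*$ is large.
\end{proof}

The third lemma writes $r$ as a divergence, up to its mean value and a small error. Fix $\hat\phi\in C_c^\infty(\hat\Omega)$ with integral one. Let $\phi_i=\mathcal D_i\hat\phi$, extended by zero to a function in $H_0^1(\Omega)$.

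\begin{lemma}\label{lem:lift}
Let $h\le h_0$, $\hat r\in\hat Q$, $r=\mathcal D_i\hat r$ and $\bar r=\int_{\hat\Omega}\hat r$. Write $\norm r=\norm{r}_{\Omega_i^*}$. There are $z=\mathcal P_i\hat z$ with $\hat z\in\hat V^{\rm N}$, and $z_h\in V_i^*$ vanishing on the Dirichlet faces of patch $i$, such that
\begin{gather}
z\cdot n=0\text{ on }\partial\Omega_i^*,\qquad\norm{z}_{H^1(\Omega_i^*)}+h_i^{-1/2}\norm{z}_{\partial\Omega_i^*}\le C_\circ\norm r,\label{eq:lift1}\\
\Big|\int_{\Omega_i}q\,(\dive z-r+\bar r\phi_i)\Big|\le Ch\norm{q}_{\Omega_i}\norm r\quad\text{for all }q\in\overline Q_h,\label{eq:lift2}\\
h^{-1}\norm{z-z_h}_{\Omega_i^*}+\norm{D(z-z_h)}_{\Omega_i^*}\le Ch^{1/2}\norm r .\label{eq:lift3}
\end{gather}
\end{lemma}

The proof is in \ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:infsup}]
Fix $q\in\overline Q_h$ and a patch $i$. Take $r$ from Lemma~\ref{lem:r} and $z,z_h$ from Lemma~\ref{lem:lift}. Note that $|\bar r|\le C\norm r\le CX_i$.

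\emph{Step 1: a test function on the union.}
Let $\delta=C_1h$ in cases (i) and (ii), and $\delta=\kappa^{1/2}h_i$ in case (iii). Let $\chi_0$ be the piecewise linear function on $[0,1]$ that equals $0$ within distance $\delta$ of the endpoints and $1$ on $[2\delta,1-2\delta]$. Set $\hat\chi(\xi)=\prod_m\chi_0(\xi_m)$ and $\chi=\hat\chi\circ F_i^{-1}$, and extend $\chi z$ by zero.

By \eqref{eq:lift1} and the fundamental theorem of calculus, for $0<\varrho\le\frac12$,
\begin{equation}\label{eq:strip}
\norm{\hat z}^2_{\{\dist(\xi,\partial\hat\Omega)<\varrho\}}\le C_\circ(\varrho h_i+\varrho^2)\norm r^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:cut}
\norm{\chi z}_{H^1(\R^d)}+\delta^{-1}\norm{(1-\chi)z}_{\Omega_i^*}\le C_\circ(1+h_i/\delta)^{1/2}\norm r .
\end{equation}

For $\ell>i$ put $v_\ell=\Pi_\ell(\chi z)$. This is zero if patch $\ell$ does not meet patch $i$. If $C_1$ is large, respectively $\kappa$ is small, then by (I1) each $v_\ell$ vanishes outside a compact subset of $\Omega_i^*$. In particular it vanishes on $\partial\Omega$. Define
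\[
\tilde v=(0,\dots,0,z,v_{i+1},\dots,v_N),\qquad v=(0,\dots,0,z_h,v_{i+1},\dots,v_N)\in V_h^0 .
\]

We examine the jumps of $\tilde v$.
\begin{itemize}
\item On $\Gamma_{\ell j}$ with $j<i$ and $\ell\ne i$, the jump is zero, because this interface does not meet the open set $\Omega_i^*$.
\item On $\Gamma_{ij}$ with $j<i$, the jump is $z$, whose normal component is zero.
\item On $\Gamma_{\ell i}$ with $\ell>i$, it is $(v_\ell-\chi z)-(1-\chi)z$.
\item On $\Gamma_{\ell j}$ with $\ell>j>i$, it is $(v_\ell-\chi z)-(v_j-\chi z)$.
\end{itemize}
Since $\delta$ is comparable to $h$, the estimates \eqref{eq:trace}, (I1), \eqref{eq:lift1}, \eqref{eq:lift3} and \eqref{eq:cut} yield
\[
\norm{\tilde v}_{1,h}+\norm{v}_{1,h}\le CX_i,\qquad\norm{v-\tilde v}_{1,h}\le Ch^{1/2}X_i .
\]
Hence, by \eqref{eq:equiv},
\begin{equation}\label{eq:bv}
|b(\tilde v,q)|\le CX_i\,(Z+h^{1/2}X).
\end{equation}

\emph{Step 2: triangular structure.}
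By the list above, no pressure of a lower patch appears in $b(\tilde v,q)$. The terms containing the pressure of a higher patch are bounded by \eqref{eq:upper}. So
\begin{equation}\label{eq:tri}
\Big|b(\tilde v,q)+\int_{\Omega_i}q\dive z-T\Big|\le CX_iX_{>i},
\end{equation}
where
\[
T=(1-t)\sum_{\ell>i}\int_{\Gamma_{\ell i}}q_i\,(v_\ell-z)\cdot n .
\]
In case (i), $T=0$. In cases (ii) and (iii), write $T=T^b+T^g$ according to whether the adjacent element of patch $i$ is bad or good. All neighbors are upward, so $|T^b|\le CX_iX_{>i}$. In case (ii), $T^g=0$. In case (iii), we show in \ref{app} that
\begin{equation}\label{eq:Tg}
|T^g|\le C_\circ\kappa^{1/4}X_i^2 .
\end{equation}

\emph{Step 3: induction over the patches.}
The function $\phi_i$ is supported in $\Omega_i^*$. By Lemma~\ref{lem:coarse} and \eqref{eq:upper},
\[
\Big|\int_{\Omega_i}q\phi_i\Big|=\Big|\int_\Omega q\phi_i-\sum_{\ell>i}\int_{\Omega_\ell}q\phi_i\Big|\le C(Z+hX+X_{>i}).
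\]
Combining this with Lemma~\ref{lem:r}, \eqref{eq:lift2}, \eqref{eq:bv} and \eqref{eq:tri} gives
\[
c_\circ X_i^2\le CX_i\,(Z+X_{>i}+h^{1/2}X)+C_\circ\kappa^{1/4}X_i^2,
\]
where the last term occurs only in case (iii). We choose $\kappa$, independently of $\Lambda$ and $C_c$, so small that this term can be absorbed. Then
\[
X_i\le C\,(Z+X_{>i}+h^{1/2}X),\qquad i=0,\dots,N .
\]
Since $X_{>N}=0$, downward induction on $i$ gives $X\le C(Z+h^{1/2}X)$. For $h\le h_0$ it follows that $X\le CZ$, and \eqref{eq:equiv} completes the proof.
\end{proof}

\begin{theorem}\label{thm:wp}
Under the hypotheses of Theorem~\ref{thm:infsup}, there is $\overline\gamma>0$, independent of the mesh sizes and the cuts, such that for $\gamma\ge\overline\gamma$ and $h\le h_0$ problem \eqref{eq:method} has a unique solution. More generally, if its right-hand sides are replaced by arbitrary linear functionals $\mathcal F$ and $\mathcal G$, then
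\[
\norm{u_h}_{1,h}+\norm{p_h}_{0,h}\le C\Big(\sup_{0\ne v\in V_h^0}\frac{\mathcal F(v)}{\norm{v}_{1,h}}+\sup_{0\ne q\in\overline Q_h}\frac{\mathcal G(q)}{\norm{q}_{0,h}}\Big),
\]
where $C$ also depends on $\gamma$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:R} and~\ref{lem:poincare} give
\begin{equation}\label{eq:flux}
h^{1/2}\norm{\langle DR^vv\rangle_t}_\Gamma\le C\norm{v}_{1,h}\qquad(v\in V_h^0).
\end{equation}
So $\overline a_h$ is continuous on $V_h^0$. With $y=h^{-1/2}\norm{[v]}_\Gamma$, Young's inequality gives
\[
\overline a_h(v,v)\ge\norm{Dv}_\Omega^2+c\gamma y^2-Cy\norm{v}_{1,h}\ge\tfrac12\norm{v}_{1,h}^2
\]
for large $\gamma$. The form $b$ is continuous by \eqref{eq:equiv} and satisfies the inf-sup condition by Theorem~\ref{thm:infsup}. Brezzi's theorem \cite{BBF} applies.
\end{proof}

\subsection{A priori error estimates}

\begin{theorem}\label{thm:error}
Assume the hypotheses of Theorem~\ref{thm:wp}. Let the solution of \eqref{eq:stokes} belong to $H^{s+1}(\Omega)^d\times H^{s'}(\Omega)$, where $1\le s\le\bar s$ and $1\le s'\le k+1$. Then
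\[
\norm{u-u_h}_{1,h}+\norm{p-p_h}_{0,h}\le C\big(h^s\norm{u}_{H^{s+1}(\Omega)}+h^{s'}\norm{p}_{H^{s'}(\Omega)}\big),
\]
with $C$ independent of the mesh sizes and of how the patches cut each other.
\end{theorem}
\begin{proof}
We have $b(u,q)=0$ for all $q\in\overline Q_h$. Green's formula on the visible parts gives, for $v\in V_h^0$,
\[
\mathcal F(v)=\int_\Omega Du:Dv-\int_\Gamma Du\,n\cdot[v]+b(v,p).
\]
Hence $(u_h-u^I,p_h-p^I)$ solves \eqref{eq:method} with right-hand sides $\mathcal G^I(q)=b(u-u^I,q)$ and
\begin{align*}
\mathcal F^I(v)={}&\int_\Omega D(u-u^I):Dv-\int_\Gamma\langle Du-DR^vu^I\rangle_tn\cdot[v]\\
&+\int_\Gamma[u^I]\cdot\big(\langle DR^vv\rangle_tn-\gamma\mathsf h^{-1}[v]\big)+b(v,p-p^I).
\end{align*}
By Lemma~\ref{lem:approx}, \eqref{eq:equiv} and \eqref{eq:flux}, the dual norms of both functionals are bounded by the right-hand side of the asserted estimate. Theorem~\ref{thm:wp} and the triangle inequality finish the proof.
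\end{proof}

\begin{remark}\label{rem:flux}
The proofs never use that $\overline a_h$ and $b$ carry the same weight $t$. Theorems~\ref{thm:wp} and~\ref{thm:error} therefore hold in case (i) with the symmetric average in $\overline a_h$ and the one-sided average in $b$. Moreover, $\langle q\rangle_t=\langle q\rangle_1-(1-t)[q]$. So with neighbors as in (i), for every $t\in[0,1]$ and $h\le h_0$,
\[
\beta\norm{q}_{0,h}\le Z(q)+(1-t)\,h^{1/2}\norm{[q]}_\Gamma .
\]
Any instability of the symmetric flux with such neighbors must thus show in the pressure jump.
\end{remark}

\section{Two examples}\label{sec:ex}

\subsection{A patch surrounded by interfaces}

The analysis of \cite{WPAB} assumes that, on each visible part,
\begin{equation}\label{eq:local}
\sup_{v_i\in V_i^*|_{\Omega_i}}\frac{\int_{\Omega_i}q\dive v_i}{\big(\norm{Dv_i}_{\Omega_i}^2+\norm{\mathsf h^{-1/2}v_i}^2_{\Gamma^i}\big)^{1/2}}\ge\beta_i\norm{q}_{\Omega_i}\qquad\text{for all }q\in\overline Q_h .
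\end{equation}
Its error estimates require $\beta_i$ to be independent of $h$.

\begin{proposition}\label{prop:local}
Fix the patches, and suppose that $|\Omega_i|>0$ and $\overline\Omega_i\subset\Omega$. Then, for each of the three pairs and any choice of neighbors, \eqref{eq:local} forces $\beta_i\le Ch^{1/2}|\Omega_i|^{-1/2}$ for small $h$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:approx} gives $q\in\overline Q_h$ with $\norm{q-1}_\Omega\le Ch$. The whole boundary of $\Omega_i$ consists of interfaces, so
\[
\Big|\int_{\Omega_i}q\dive v_i\Big|\le\int_{\Gamma^i}|v_i|+Ch\norm{Dv_i}_{\Omega_i}\le Ch^{1/2}\norm{\mathsf h^{-1/2}v_i}_{\Gamma^i}+Ch\norm{Dv_i}_{\Omega_i}.
\]
Finally, $\norm{q}_{\Omega_i}\ge\frac12|\Omega_i|^{1/2}$ for small $h$.
\end{proof}

The assumption therefore fails already for one patch placed in the interior of another. Theorem~\ref{thm:infsup} does apply to this configuration.

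\subsection{A spurious pressure on two patches}

Let $\Omega_0^*=(0,1)^2$ with $F_0$ the identity, and let $\Omega_1^*=(0,1)\times(\frac12,\frac32)$. Let $\Gamma_D$ be the bottom side. We use RT with $k=1$, $\alpha=0$ and $t=1$, and classify elements by the threshold rule of \cite{WPAB}.

\begin{proposition}\label{prop:singular}
For every $\theta\in(0,1]$ there are arbitrarily fine meshes, with $C_q$ and $C_c$ depending only on $\theta$, on which \eqref{eq:method} is singular for every $\gamma$. The neighbor of each bad element is one of the two elements directly below it.
\end{proposition}
\begin{proof}
We have $\dive V_0^*=Q_0^*$, the space of continuous piecewise bilinear functions. Since $t=1$, any $q\in\overline Q_h$ that vanishes on $\Omega_1$ and is orthogonal to $Q_0^*$ in $L^2(\Omega_0)$ satisfies $b(v,q)=0$ for all $v\in V_h$. We construct such a $q\ne0$.

\emph{The horizontal factor.}
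Take an even number of equal columns, and let $\sigma=\pm1$ alternate from column to column. Let $U(x)$ be piecewise linear with nodal values $1,-2,1,\dots,-2,1$. Then $\sigma U$ is orthogonal to every hat function. Indeed, the condition reads $U_{j-1}=U_{j+1}$ at an interior node, and $2U_0+U_1=0$ or its mirror image at an end node.

\emph{The vertical factor.}
Let $M\ge2$. In a rescaled vertical variable $\eta$, place knots at $\eta_0=0$ and $\eta_j=-a-(j-1)$ for $1\le j\le M$, and the next knot above at $H=22/\theta$. The bottom of $\Omega_0$ is $\eta=\eta_M$ and the interface is $\eta=e$. The numbers $a\in(1,4)$ and $e\in(0,22)$ are chosen below. The row $0<\eta<H$ is then bad, and the rows below it are uncut.

Let $Y$ be piecewise linear on $(\eta_M,0)$, with nodal values $Y_j$. It is orthogonal to the hat functions at $\eta_2,\dots,\eta_M$ if
\[
Y_{M-1}+2Y_M=0,\qquad Y_{j-1}+4Y_j+Y_{j+1}=0\quad(2\le j<M).
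\]
The ratios $\lambda_j=-Y_{j+1}/Y_j$ then obey $\lambda_{M-1}=\frac12$ and $\lambda_{j-1}=1/(4-\lambda_j)$. So we can take $Y_1=-1$ and $Y_2=\lambda\in(0,\frac12]$, with $\lambda$ independent of $a$. Orthogonality to the hat function at $\eta_1$ gives $Y_0=2+(2-\lambda)/a$.

The linear extensions of $Y$ from the first and second rows below $\eta=0$ are
\[
Y^+=Y_0+(Y_0+1)\frac\eta a,\qquad Y^-=-1-(1+\lambda)(\eta+a).
\]
Their mean is
\[
\overline Y=\frac12\Big(-m+(2-m)\frac\eta a\Big),\qquad m=(1+\lambda)a-1-\frac{2-\lambda}a .
\]
Extend $Y$ by $\overline Y$ on $(0,e)$. It is orthogonal to the two remaining hat functions, at $H$ and at $0$, if
\[
\int_0^e\overline Y\eta\,d\eta=0,\qquad\frac a6(2Y_0-1)+\int_0^e\overline Y\,d\eta=0 .
\]
For $0<m<2$, the first equation gives $e=3ma/(2(2-m))$, and then $\int_0^e\overline Y=-me/8$. The second equation becomes $me=\frac43(3a+4-2\lambda)$, that is,
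\begin{equation}\label{eq:root}
9m^2a=8(2-m)(3a+4-2\lambda).
\end{equation}

As $a$ runs through $[1,4]$, $m$ increases from a negative value to a value above $2$. The left side of \eqref{eq:root} is the smaller one at $m=0$ and the larger one at $m=2$. So there is a solution with $a\in(1,4)$ and $0<m<2$. It satisfies $9m^2\ge24(2-m)$, hence $m>1$ and $e<64/3<22$.

\emph{The pressure.}
Assign to a bad element the first element below it where $\sigma=1$, and the second where $\sigma=-1$. Let $q=UY$ on the good elements of patch $0$, and $q=0$ on $\Omega_1$. On the bad row, the stabilized pressure is
\[
q=U\overline Y+\tfrac12\,\sigma U\,(Y^+-Y^-).
\]
The last term is orthogonal to $Q_0^*$ by the choice of $U$. The rest of $q$ is orthogonal to $Q_0^*$ by the choice of $Y$.

To complete the meshes, use a number of columns proportional to $M$, and give the hidden rows and the upper patch elements of comparable size. Letting $M\to\infty$ proves the claim.
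\end{proof}

These neighbors are admissible in \cite[Algorithm~1]{WPAB}. On the same meshes, upward neighbors give a uniformly stable method for large $M$, by Theorem~\ref{thm:infsup}(i).

\section{Conclusion}\label{sec:concl}

The minimally stabilized Stokes formulation on overlapping patches is not stable for every admissible choice of good neighbors. With the one-sided flux it is stable and optimally convergent when the neighbors are upward or deep, for all three spline pairs and every threshold. No inf-sup assumption and no additional term are needed.

Three questions remain open. First, for the symmetric pressure average we need condition (ii) or (iii). We have neither a proof nor a counterexample when $\theta<1$ and the meshes have similar sizes, which is the setting of the experiments in \cite{WPAB}; Remark~\ref{rem:flux} shows how to avoid this case. Second, our singular example uses RT and the one-sided flux, and we do not know whether arbitrary neighbors can destabilize N or TH. Third, the induction makes our constants depend on the number of patches. It would be desirable to replace this by a dependence on the local number of overlaps.

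\appendix
\section{Technical proofs}\label{app}

\begin{lemma}\label{lem:psi}
Let $0=\zeta_0<\zeta_1<\dots$ be a partition of $(0,1)$ with more than $\alpha+2$ spans, all of length in $[h_i/C_q,h_i]$. There is $\psi\in S^{k+1}_\alpha$, supported in $[0,\zeta_{\alpha+2}]$, with $\psi(0)=1$, $|\psi|\le C_\circ$ and $\int_0^1\psi g=0$ for all $g\in S^k_\alpha$.
\end{lemma}
\begin{proof}
Put $\nu=k-\alpha$ and $M=(\alpha+2)(\nu+1)-1$. Let $B_j$ and $\tilde B_j$ be the B-splines of $S^k_\alpha$ and $S^{k+1}_\alpha$. Reading negative indices of $\zeta$ as $0$, we have
\begin{align*}
\operatorname{supp}B_j&=[\zeta_{\lceil(j-k-1)/\nu\rceil},\ \zeta_{\lceil j/\nu\rceil}],\\
\operatorname{supp}\tilde B_{j+1}&=[\zeta_{\lceil(j-k-1)/(\nu+1)\rceil},\ \zeta_{\lceil(j+1)/(\nu+1)\rceil}],
\end{align*}
with the obvious truncation at $1$. So $B_1,\dots,B_M$ are exactly the $B_j$ that are nonzero on $(0,\zeta_{\alpha+2})$, and $\tilde B_1,\dots,\tilde B_{M+1}$ are supported in $[0,\zeta_{\alpha+2}]$.

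For $j\le M$ let $e=\lceil(j+1)/(\nu+1)\rceil\le\alpha+2$. Then
\[
j-k-1\le(e-1)\nu+e-2-\alpha\le(e-1)\nu .
\]
Thus the support of $B_j$ starts before that of $\tilde B_{j+1}$ ends, and no earlier than it starts. The interiors of the two supports therefore meet in a nonempty interval $I_j$. The endpoints of $I_j$ are nondecreasing in $j$, so there are points $x_1<\dots<x_M$ with $x_j\in I_j$.

By the composition formula for determinants,
\[
\det\Big(\int B_j\tilde B_{l+1}\Big)_{j,l\le M}=\int_{x_1<\dots<x_M}\det\big(B_j(x_l)\big)\det\big(\tilde B_{j+1}(x_l)\big)\,dx .
\]
B-spline collocation determinants at increasing points are nonnegative, and they are positive when all diagonal entries are positive (total positivity and the Schoenberg--Whitney theorem \cite{deBoor}). Hence the matrix on the left is invertible. So there is a unique $\psi=\tilde B_1+\sum_{l\le M}c_l\tilde B_{l+1}$ orthogonal to $S^k_\alpha$, and $\psi(0)=1$. The $c_l$ depend continuously on finitely many of the scaled knots $\zeta_j/h_i$. These range over a compact set, which gives the bound.
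\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
\emph{Step 1: zero normal trace.}
The function $\hat r-\bar r\hat\phi$ has zero mean. So it equals $\dive\hat w$ for some $\hat w\in H_0^1(\hat\Omega)^d$ with $\norm{\hat w}_{H^1(\hat\Omega)}\le C_\circ\norm r$. Let $\hat z=\hat\Pi\hat w\in\hat V^{\rm RT}$. By (I3), $\dive\hat z=\hat r-\bar r\hat P\hat\phi$, which gives \eqref{eq:lift2}. Moreover,
\[
\norm{\hat z}_{\partial\hat\Omega}=\norm{\hat z-\hat w}_{\partial\hat\Omega}\le C_\circ h_i^{1/2}\norm r,
\]
so \eqref{eq:lift1} holds.

\emph{Step 2: Dirichlet faces.}
We remove the tangential trace on one Dirichlet face at a time, preserving \eqref{eq:lift1} and \eqref{eq:lift2}. Let the face be $\{\xi_l=0\}$. For $m\ne l$ let $g_m$ be the trace of $\hat z_m$ on it. Then $g_m$ vanishes for $\xi_m\in\{0,1\}$, and its $L^2$ norm is at most $C_\circ h_i^{1/2}\norm r$.

For RT, let $\Psi$ be the multiple of the second B-spline of $S^{k+1}_{\alpha+1}$ with $\Psi'(0)=1$. Add to $\hat z$ the field
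\[
\sum_{m\ne l}\big(-g_m\Psi'(\xi_l)\,e_m+\partial_mg_m\,\Psi(\xi_l)\,e_l\big)\in\hat V^{\rm RT}.
\]
This field is divergence-free, has zero normal trace, and cancels $\hat z$ on the face. For small $h$ it vanishes on the opposite face, which is the only other possible Dirichlet face.

For N and TH, subtract instead $\sum_{m\ne l}g_m\psi(\xi_l)e_m\in\hat V^{\rm N}$, with $\psi$ from Lemma~\ref{lem:psi}. This field has zero normal trace and equals $\hat z$ on the face. It vanishes on the faces treated earlier: on an adjacent one because $g_m$ vanishes on their intersection, and on the opposite one because $\psi$ has small support.

In both cases the correction has $L^2$ norm at most $C_\circ h_i\norm r$. Inverse estimates then show that \eqref{eq:lift1} is preserved.

For N and TH we must still check \eqref{eq:lift2}. By Assumption~\ref{ass:dir}, for small $h$ the correction is supported in uncut good elements. There $q$ has a representative $\hat q\in\hat Q$. By \eqref{eq:pair} and the orthogonality of $\psi$ in the variable $\xi_l$, the integral in \eqref{eq:lift2} changes, up to sign, by
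\[
\sum_{m\ne l}\int_{\hat\Omega}\mu_i\,\hat q\,\partial_mg_m\,\psi
=\sum_{m\ne l}\int_{\hat\Omega}\big(\mu_i-\mu_i|_{\xi_l=0}\big)\,\hat q\,\partial_mg_m\,\psi .
\]
Since $\mu_i$ is Lipschitz, this is at most $Ch\norm{q}_{\Omega_i}\norm r$ in absolute value.

For RT and N we now take $z_h=z$, and the proof is complete.

\emph{Step 3: Taylor--Hood.}
Write $z\circ F_i=A\hat z$ with $A=J_i^{-1}DF_i$. This matrix is Lipschitz, and smooth on each coarse cell. Expand $\hat z=\sum_a\hat z_a\tilde B_a$ in the tensor-product B-splines of $\hat V^{\rm TH}$, with Greville points $\xi^a$. Define $z_h\in V_i^*$ by
\[
z_h\circ F_i=\sum_aA(\xi^a)\hat z_a\tilde B_a .
\]
On a Dirichlet face the relevant coefficients $\hat z_a$ are zero, so $z_h$ vanishes there.

Let $SA=\sum_aA(\xi^a)\tilde B_a$. On an element $\hat K$, where $\hat z$ has mean value $\bar z$,
\[
(z_h-z)\circ F_i=\sum_a\big(A(\xi^a)-A\big)(\hat z_a-\bar z)\tilde B_a+(SA-A)\bar z=:E_1+E_2 .
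\]
For the B-splines that are nonzero on $\hat K$ we have $|\hat z_a-\bar z|\le Ch^{1-d/2}\norm{D\hat z}_{\hat K}$. Therefore
\[
h^{-1}\norm{E_1}_{\hat K}+\norm{DE_1}_{\hat K}\le Ch\norm{D\hat z}_{\hat K}.
\]

The quantity $h^{-1}|SA-A|+|D(SA-A)|$ is bounded by $C$ on every element. Since $S$ reproduces affine functions, it is bounded by $Ch$ if the support extension of $\hat K$ lies in one coarse cell. The remaining elements lie within distance $Ch$ of a fixed number of hyperplanes. On that set, the $L^2$ norm of $\hat z$ is at most $Ch^{1/2}\norm{\hat z}_{H^1(\hat\Omega)}$. Summing over the elements gives \eqref{eq:lift3}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Tg}]
Here $\delta=\kappa^{1/2}h_i$ and $\norm r\le C_\circ X_i$. We take $\kappa$ so small that $2\delta\le h_i/C_q$. Split $v_\ell-z=(v_\ell-\chi z)-(1-\chi)z$.

For the first part, \eqref{eq:trace}, (I1) and \eqref{eq:cut} give, for each higher patch that meets patch $i$,
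\[
\norm{v_\ell-\chi z}_{\Gamma_{\ell i}}\le C_\circ h_\ell^{1/2}\kappa^{-1/4}\norm r\le C_\circ\kappa^{1/4}h_i^{1/2}X_i .
\]
By \eqref{eq:remez}, the trace of $q_i$ from the good elements has norm at most $C_\circ h_i^{-1/2}X_i$. So this part of $T^g$ is at most $C_\circ\kappa^{1/4}X_i^2$.

The second part involves only good elements $K$ that touch $\partial\Omega_i^*$. On such an element put
\[
y=q_K(1-\chi)z,\qquad M_K=\norm{q_K}_{L^\infty(K)}\norm{\hat z}_{L^\infty(\hat K)}.
\]
The reduced boundary of $K_\vis$ consists of parts of $\partial K$ and of the interfaces $\Gamma_{\ell i}$, $\ell>i$. By Green's formula on $K_\vis$, the contribution of $K$ is at most
\[
\int_K|\dive y|+2\int_{\partial K}|y\cdot n| .
\]

The component $\hat z_m$ vanishes for $\xi_m\in\{0,1\}$, so $|\partial_m\hat\chi\,\hat z_m|\le C_\circ\norm{D\hat z}_{L^\infty(\hat K)}$. Together with inverse estimates, this gives $|\dive y|\le C_\circ h_i^{-1}M_K$. The support of $y$ in $K$ has measure at most $C_\circ\delta h_i^{d-1}$. On the faces of $K$ contained in $\partial\Omega_i^*$ we have $y\cdot n=0$. On the other faces, $|y|\le C_\circ M_K$, and the support of $y$ has measure at most $C_\circ\delta h_i^{d-2}$.

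The contribution of $K$ is therefore at most
\[
C_\circ\delta h_i^{d-2}M_K\le C_\circ\delta h_i^{-2}\norm{q}_{K_\vis}\norm{\hat z}_{\hat K}.
\]
We sum over $K$ and use \eqref{eq:strip} with $\varrho=h_i$. The second part of $T^g$ is then at most $C_\circ(\delta/h_i)X_i^2=C_\circ\kappa^{1/2}X_i^2$, which proves \eqref{eq:Tg}.
\end{proof}

\end{document}
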